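# The price of dependence in an $n$-dimensional normed space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sums of independent vectors in a normed space are governed by its type 2 constant $T$. Martingales are governed by the regularity constant $\kappa$ of Juditsky and Nemirovski. We prove that the largest possible value of $\kappa$, in dimension $n$ and with type 2 constant at most $T$, is of order $T\,n^{1/2-\Theta(1/T^2)}$. Consequently, the largest ratio between the martingale type 2 constant and the type 2 constant in dimension $n$ is $(n/\log n)^{1/4}$, up to absolute constant factors. The extremal norms are built from random tree codes. They also give a negative answer to Sridharan's question of whether the oracle complexity of convex optimization is bounded by the fat-shattering dimension.

## 1. Introduction

Let $(E,\|\cdot\|)$ be a real normed space of dimension $n$, and let $W$ be the unit ball of its dual. Throughout, $\gamma_i$ are independent standard Gaussians and $\varepsilon_i$ are independent uniform signs. The letters $c,C$ denote positive absolute constants, and $\lesssim,\gtrsim,\asymp$ hide absolute constants.

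The (Gaussian) *type 2 constant* $T(E)$ is the least $T$ such that
$$\mathbb E\Big\|\sum\gamma_ix_i\Big\|^2\le T^2\sum\|x_i\|^2$$
for all finite families in $E$. By symmetrization, $T(E)^2$ is within a factor $2\pi$ of the best constant $B$ in
$$\mathbb E\Big\|\sum\xi_i\Big\|^2\le B\sum\mathbb E\|\xi_i\|^2 \tag{1}$$
for independent centered $\xi_i$. The best $B$ for martingale differences is $M_2(E)^2$, where $M_2(E)$ is the *martingale type 2 constant*.

Juditsky and Nemirovski [JN] asked in which spaces sums of independent vectors obey the scalar large deviation bounds, with little or no dependence on the dimension. They gave a sufficient condition that also covers martingales. A norm is *$k$-smooth* if its square $p$ is $C^1$ and satisfies $p(x+y)\le p(x)+Dp(x)[y]+kp(y)$. The *regularity constant* $\kappa(E)$ is the least $\kappa$ for which there are $k\in[1,\kappa]$ and a $k$-smooth norm $\|\cdot\|_+$ with $\|x\|^2\le\|x\|_+^2\le(\kappa/k)\|x\|^2$.

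By [JN, §2.2], $M_2(E)^2\le\kappa(E)$. Conversely, $\kappa(E)\lesssim M_2(E)^2$, a fact going back to Pisier [P]; see Lemma 4. We determine how far regularity can be from necessary for the original question about independent sums.

### Previous results

The following are the best bounds known to me.

**Upper bounds.** John's theorem gives $\kappa(E)\le n$ [JN, Example 3.1]. The cotype estimate of König and Tzafriri [KT] and the Euclidean distance bound of [KRT] give $\kappa(E)\lesssim T^2n^{1-c/T^2}$, where $T=T(E)$. The exponent tends to $1$ as $T$ grows.

**Lower bounds.** James [J2] constructed a nonreflexive space of type 2, and Pisier and Xu [PX] gave another construction. Such spaces contain bounded, uniformly separated dyadic trees of every depth $d$. These trees span at most $2^{d+1}$ dimensions, which gives spaces with $T(E)\lesssim1$ and $\kappa(E)\gtrsim\log n$. Recent tree constructions separating other martingale constants [LN, N] also have dimension exponential in the depth.

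**Classical spaces.** For $\ell_p^n$ and the Schatten classes, $\kappa\asymp T^2$ up to logarithmic factors. The same holds for duals of subspaces of the trace class [NPS].

### New results

Put
$$\kappa^*(n,T)=\sup\{\kappa(E):\dim E=n,\ T(E)\le T\}.$$
Since $T(E)\le\sqrt n$ always holds, the next theorem covers the whole range of $T$.

**Theorem 1.** For all $n\ge1$ and $1\le T\le\sqrt n$,
$$c\,T\,n^{1/2-C/T^2}\ \le\ \kappa^*(n,T)\ \le\ C\,T\,n^{1/2-c/T^2}.$$
In particular, $\kappa^*(n,T)\asymp T\sqrt n$ when $T\ge\sqrt{\log n}$.

Thus bounded type 2 improves John's bound from $n$ to $\sqrt n$. The exponent $1/2$ is optimal: for every $\delta>0$ there are spaces of every dimension with $T(E)\le C_\delta$ and $\kappa(E)\ge c_\delta n^{1/2-\delta}$.

**Corollary 2.** For $n\ge2$,
$$\sup_{\dim E=n}\frac{M_2(E)}{T(E)}\asymp\Big(\frac n{\log n}\Big)^{1/4}.$$

*Proof.* The upper bound follows from Theorem 1 and the inequality $T^{-1}n^{-c/T^2}\lesssim(\log n)^{-1/2}$. For the lower bound, take $T=\max(1,\sqrt{\log n})$. ∎

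Theorem 1 and [JN, Theorem 2.1(ii)] also give a large deviation bound in every normed space. If martingale differences satisfy $\mathbb E[\exp(\|\xi_i\|^2/\sigma_i^2)\mid\mathcal F_{i-1}]\le e$ with deterministic $\sigma_i$, then for $T=T(E)$ and all $u\ge0$,
$$\mathbb P\Big\{\Big\|\sum\xi_i\Big\|\ge\big(CT^{1/2}n^{1/4-c/T^2}+\sqrt2\,u\big)\Big(\sum\sigma_i^2\Big)^{1/2}\Big\}\le e^{-u^2/3}.$$
Our extremal martingales have bounded increments. So the dependence on $n$ and $T$ here is optimal, up to the values of $c$ and $C$.

The construction also settles a question in optimization. Vectors $x_1,\dots,x_m$ in the unit ball of $E$ are *$\delta$-shattered* if there are reals $r_i$ such that, for every choice of signs $s_i$, some $w\in W$ satisfies $s_i(\langle w,x_i\rangle-r_i)\ge\delta$ for all $i$. Let $\mathrm{fat}_\delta(E)$ be the largest such $m$. This quantity gives a lower bound on the oracle complexity of Lipschitz convex minimization over $W$. Sridharan [S, §10.1.2] asked whether it always gives an upper bound too. See [BGMM, Appendix A] for the question and a positive result for the sequential variant of this dimension. The answer to the original question is no, even if polylogarithmic factors in $n$ are allowed.

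**Theorem 3.** For arbitrarily large $n$ there is an $n$-dimensional space $E$ with the following two properties.

1. $\mathrm{fat}_\delta(E)\le C\delta^{-2}\log n$ for all $\delta>0$.
2. Consider any randomized algorithm making at most $c(n/\log^2n)^{1/3}$ value-and-subgradient queries at points of $W$. There is a convex function on $W$, 1-Lipschitz for the dual norm, and an exact oracle for it, on which the algorithm's optimization error is at least $1/4$ with probability at least $3/4$.

We write $|\cdot|$ for the Euclidean norm and $\preceq$ for the semidefinite order.

## 2. The upper bound

A *dyadic martingale* is a finite sum $M=\sum_t\varepsilon_tx_t$ in which $x_t$ is a function of $\varepsilon_1,\dots,\varepsilon_{t-1}$. Identify $E$ with $\mathbb R^n$ and write
$$[M]=\sum_tx_tx_t^\top,\qquad V(M)=\sum_t\|x_t\|^2.$$
Let $\alpha=\alpha(E)\ge1$ be the supremum of $\mathbb E\|M\|$ over dyadic martingales with $V(M)\le1$ everywhere. Let $T=T(E)$.

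We will use the following observation twice. If $X_1,\dots,X_N$ are finitely valued random vectors and $G$ is centered Gaussian with covariance $\sum_t\mathbb EX_tX_t^\top$, then
$$\mathbb E\|G\|^2\le T^2\sum_t\mathbb E\|X_t\|^2. \tag{2}$$
Indeed, $G$ has the law of $\sum_{t,\omega}\gamma_{t,\omega}\sqrt{\mathbb P(\omega)}\,X_t(\omega)$.

### 2.1. Preliminaries

The first lemma uses the renorming idea of [P].

**Lemma 4.** $\kappa(E)\lesssim\alpha^2$.

*Proof.* We first show that every dyadic martingale satisfies
$$\mathbb E\|M\|\le3\alpha\,(1+\mathbb EV(M)). \tag{3}$$
The steps with $\|x_t\|>1$ contribute at most $\mathbb EV(M)$. Group the other steps by the integer part $k$ of $\sum_{i<t}\|x_i\|^2$. Membership in a group is predictable, and the squared norms within a group sum to at most 2. Conditioning on the history before its first step, we see that group $k$ contributes at most $\sqrt2\,\alpha\,\mathbb P(V(M)\ge k)$. Summing over $k\ge0$ proves (3).

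Define
$$U(x)=\sup_M\mathbb E\big[\|x+M\|-3\alpha V(M)\big].$$
This function is convex, and $\|x\|\le U(x)\le\|x\|+3\alpha$. Considering martingales whose first step is $\varepsilon_1y$ gives
$$U(x+y)+U(x-y)\le2U(x)+6\alpha\|y\|^2.$$
Hence $U(x+y)\le U(x)+\langle w,y\rangle+6\alpha\|y\|^2$ for $w\in\partial U(x)$. By Legendre duality, $U^*$ is $(12\alpha)^{-1}$-strongly convex for the dual norm. Also $-3\alpha\le U^*\le0$ on $W$.

Therefore $w\mapsto48\alpha\,U^*(w/2)$ is continuous and 1-strongly convex on $W$, with oscillation at most $144\alpha^2$. By [JN, Proposition 3.3(ii)], the existence of such a function with oscillation at most $D$ implies $\kappa(E)\lesssim D$. ∎

In the next lemma, part (ii) is the method of mixtures (see [APS]), and part (iii) follows the idea of [KT]. Let $Z$ be a standard Gaussian vector in $\mathbb R^n$.

**Lemma 5.** Let $Y$ be a dyadic martingale.

(i) If $[Y]\preceq\Lambda I$ everywhere, then $\mathbb E\|Y\|^2\le\frac\pi2\Lambda\,\mathbb E\|Z\|^2$.

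(ii) For $\rho>0$,
$$\mathbb E\big\langle([Y]+\rho^{-2}I)^{-1}Y,Y\big\rangle\le\mathbb E\log\det(I+\rho^2[Y]).$$

(iii) Let $b$ be an integer with $\mathbb E\max_{i\le b}\gamma_i^2\ge4T^2$. If $X_i$ are independent copies of a symmetric, finitely valued random vector $X$, then for all integers $r\ge0$,
$$\mathbb E\Big\|\sum_{i\le b^r}X_i\Big\|^2\ge4^r\,\mathbb E\|X\|^2.$$

*Proof.* (i) Let
$$\Psi(x,Q)=\mathbb E\big\|x+\sqrt{\pi/2}\,(\Lambda I-Q)^{1/2}Z\big\|^2.$$
This is convex in $x$ and at least $\|x\|^2$. Since $\mathbb E|\gamma|=\sqrt{2/\pi}$, Jensen's inequality gives
$$\mathbb E\Psi(x+\varepsilon y,Q+yy^\top)\le\mathbb E\Psi(x+\sqrt{\pi/2}\,\gamma y,Q+yy^\top)=\Psi(x,Q)$$
whenever $Q+yy^\top\preceq\Lambda I$. Iterate this along the martingale.

(ii) For every $\theta\in\mathbb R^n$, the inequality $\cosh u\le e^{u^2/2}$ gives
$$\mathbb E\exp\big(\langle\theta,Y\rangle-\tfrac12\langle[Y]\theta,\theta\rangle\big)\le1.$$
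Integrating over $\theta\sim N(0,\rho^2I)$ yields
$$\mathbb E\exp\Big(\tfrac12\big\langle([Y]+\rho^{-2}I)^{-1}Y,Y\big\rangle-\tfrac12\log\det(I+\rho^2[Y])\Big)\le1.$$
Apply Jensen's inequality.

(iii) For fixed vectors $x_i$, the sums $\sum\gamma_ix_i$ and $\sum\varepsilon_ix_i$ have the same covariance. So (2) and symmetry give
$$\mathbb E\Big\|\sum_{i\le b}\gamma_iX_i\Big\|^2\le T^2\,\mathbb E\Big\|\sum_{i\le b}X_i\Big\|^2.$$
Condition on the Gaussians, and average out every $X_i$ except the one with the largest $|\gamma_i|$. By Jensen's inequality, the left side is at least $4T^2\mathbb E\|X\|^2$. This is the case $r=1$, and the general case follows by iteration. ∎

### 2.2. Proof of the upper bound in Theorem 1

Take $b=\lceil e^{CT^2}\rceil$, with $C\ge1$ large enough for Lemma 5(iii). Set
$$r=\Big\lfloor\frac{\log n}{8\log b}\Big\rfloor,\quad h=2^{r/6},\quad a=(T\sqrt n)^{1/2},\quad \rho=ah,\quad\lambda=\frac{h^{10}}{a^2}.$$
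Then $h\gtrsim n^{c/T^2}$. By Lemma 4, it suffices to prove
$$\mathbb E\|M\|\lesssim a/h \tag{4}$$
for every dyadic martingale $M=\sum\varepsilon_tx_t$ with $V(M)\le1$. Write $Q=[M]$.

**Step 1: coordinates.** By (2), a centered Gaussian with covariance $\mathbb EQ$ has mean square norm at most $T^2$. Add a small independent nondegenerate Gaussian, and choose coordinates in which the sum has covariance $I/n$. Then
$$\mathbb EQ\preceq I/n,\qquad\mathbb E\operatorname{Tr}Q\le1,\qquad\mathbb E\|Z\|^2\le2a^4,\qquad\|x\|^2\le2a^4|x|^2. \tag{5}$$
The last inequality holds because $|w|^2=\mathbb E\langle w,Z\rangle^2\le\mathbb E\|Z\|^2$ for $w\in W$.

**Step 2: a net.** Let $\mathcal N$ be a maximal $\rho$-separated subset of $W$ in the Euclidean metric. Sudakov's inequality [V] states that $\rho\sqrt{\log|\mathcal N|}\lesssim\mathbb E\max_{w\in\mathcal N}\langle w,Z\rangle$. By (5), this gives $\sqrt{\log|\mathcal N|}\lesssim a/h$.

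For $w\in W$ we have $\sum_t\langle w,x_t\rangle^2\le1$, and hence $\mathbb Ee^{\theta\langle w,M\rangle}\le e^{\theta^2/2}$ for real $\theta$. It follows that $\mathbb E\max_{w\in\mathcal N}\langle w,M\rangle\le\sqrt{2\log|\mathcal N|}$. With $W_\rho=\{u\in2W:|u|\le\rho\}$, we obtain
$$\mathbb E\|M\|\le Ca/h+\mathbb E\sup_{u\in W_\rho}\langle u,M\rangle. \tag{6}$$
If $r=0$, then $h=1$ and the last term is at most $\rho\,\mathbb E|M|\le a$, which proves (4). From now on assume $r\ge1$. Then $n\ge b^8\ge T^8$, so $\lambda\ge n^{-5/8}$.

**Step 3: splitting the martingale.** We use the matrices of online ridge regression [AW]. Let $Q_t=\sum_{i\le t}x_ix_i^\top$ and $R_t=(\lambda I+Q_t)^{-1}$. Define the predictable vectors
$$y_t=Q_tR_tx_t,\qquad z_t=\lambda R_tx_t.$$
Then $M=Y+X$, where $Y=\sum\varepsilon_ty_t$ and $X=\sum\varepsilon_tz_t$. The Sherman–Morrison formula gives
$$R_{t-1}-R_t=\frac{R_tx_tx_t^\top R_t}{1-\langle R_tx_t,x_t\rangle}\succeq R_tx_tx_t^\top R_t.$$
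Summing over $t$ gives $[X]\preceq\lambda Q(\lambda I+Q)^{-1}$. Therefore
$$[X]\preceq\lambda I,\qquad[X]\preceq Q,\qquad[Y]\preceq2Q+2[X]\preceq4Q. \tag{7}$$

**Step 4: the part $Y$.** Fix an outcome of the signs. Let $(e_i)$ be an orthonormal eigenbasis of $Q$, with eigenvalues $q_i$. Put $\mu=(\lambda/\rho)^{2/3}$, and let $\Pi$ be the projection onto the span of the $e_i$ with $q_i\le\mu$. Since $Q_t\preceq Q$,
$$|\Pi y_t|\le\|\Pi Q_t^{1/2}\|_{\rm op}\,\|Q_t^{1/2}R_t\|_{\rm op}\,|x_t|\le\frac{\sqrt\mu}{2\sqrt\lambda}\,|x_t|.$$
Apply Hadamard's determinant inequality in the basis $(e_i)$. Using (7) and $\log(1+u)\le\min(u,\sqrt u)$, we get
$$
\begin{aligned}
\log\det(I+\rho^2[Y])
&\le\sum_{q_i>\mu}2\rho\sqrt{q_i}+\rho^2\sum_t|\Pi y_t|^2\\
&\le\Big(\frac{2\rho}{\sqrt\mu}+\frac{\rho^2\mu}{4\lambda}\Big)\operatorname{Tr}Q
\ \le\ 3\rho^{4/3}\lambda^{-1/3}\operatorname{Tr}Q.
\end{aligned}
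$$
For $u\in W_\rho$ we have $\langle([Y]+\rho^{-2}I)u,u\rangle\le4\langle Qu,u\rangle+1\le17$. The Cauchy–Schwarz inequality, Lemma 5(ii) and (5) now give
$$\mathbb E\sup_{u\in W_\rho}\langle u,Y\rangle\lesssim\rho^{2/3}\lambda^{-1/6}=a/h. \tag{8}$$

**Step 5: the part $X$.** Let $m=b^r\le n^{1/8}$. Take $m$ independent copies of $X$, multiply each by a fresh independent sign, and call the results $X_1,\dots,X_m$. Running them consecutively makes $S=\sum X_i$ a dyadic martingale with $[S]=\sum[X_i]$.

We use the matrix Chernoff estimate [Tr]: if $0\preceq B_i\preceq I$ are independent $n\times n$ matrices and $\sum\mathbb EB_i\preceq\nu I$, then for $\theta>0$,
$$\mathbb P\Big\{\Big\|\sum B_i\Big\|_{\rm op}>u\Big\}\le n\exp\big((e^\theta-1)\nu-\theta u\big).$$
By (5) and (7), this applies to $B_i=[X_i]/\lambda$ with $\nu=n^{-1/4}$, because $m/(\lambda n)\le n^{-1/4}$. Taking $e^\theta=n^{1/4}$ gives
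$$\mathbb P\{\|[S]\|_{\rm op}>12\lambda\}\le en^{-2}.$$

Write $S=\sum\varepsilon_ts_t$. Let $S'$ keep only the steps for which $\sum_{i\le t}s_is_i^\top\preceq12\lambda I$. This condition is predictable, so Lemma 5(i) and (5) give $\mathbb E\|S'\|^2\lesssim\lambda a^4$.

Steps are discarded only when $\|[S]\|_{\rm op}>12\lambda$, and always $\operatorname{Tr}[S]\le mn\lambda$. Hence
$$\mathbb E|S-S'|^2=\mathbb E\operatorname{Tr}[S-S']\le en^{-2}\cdot mn\lambda\le e\lambda.$$
By (5), it follows that $\mathbb E\|S\|^2\lesssim\lambda a^4$. Lemma 5(iii) then yields
$$\mathbb E\|X\|\lesssim2^{-r}\sqrt\lambda\,a^2=a/h. \tag{9}$$

Since $\sup_{u\in W_\rho}\langle u,X\rangle\le2\|X\|$, inequalities (6), (8) and (9) prove (4). ∎

## 3. The lower bound

**Proposition 6.** There is an absolute constant $C_1\ge1$ with the following property. For all integers $d,s\ge1$ and $L\ge16$, there is a space $E$ of dimension $n=ds$ with
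$$T(E)\le C_1\big(\sqrt{\log L}+d/\sqrt n\big),$$
and there are martingale differences $\xi_1,\dots,\xi_d$ in $E$ with $\|\xi_j\|\le2$ and
$$\mathbb E\Big\|\sum_j\xi_j\Big\|\ge\frac d4\,n^{-1/\log_2L}.$$

The norm is defined through disjoint segments of a tree, as in James's tree space [J1], and combines several scales of variation, as in [PX]. The new ingredient is to place the tree in low dimension by a random labeling, in the spirit of Schulman's tree codes [Sc]. Such a labeling creates correlations between different branches. Lemma 10 controls these correlations for every Gaussian vector, after deleting fewer than $n$ edges.

### 3.1. A random tree code

Consider the complete binary tree of depth $d$. An edge has *level* $j$ if it joins depths $j-1$ and $j$. If $u$ is an ancestor of $v$, possibly equal to $v$, the *segment* $[u,v]$ is the set of edges on the path between them. There are at most $4^d$ segments, including the empty one. "Disjoint" always means edge-disjoint.

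Split $\mathbb R^n$ into $d$ coordinate blocks of size $s$. Give each edge $e$ of level $j$ an independent uniform label $g_e\in s^{-1/2}\{-1,1\}^s$, placed in block $j$. Put
$$w_P=\sum_{e\in P}g_e,\qquad w_v=w_{[\mathrm{root},v]}.$$
Let $e_1,\dots,e_d$ be the path to a uniformly random leaf, and let $e_j'$ be the sibling edge of $e_j$.

**Lemma 7.** With probability at least $1/4$, the labels have both of the following properties.

(a) For all pairwise disjoint segments $P_1,\dots,P_n$, and every matrix $A$ with $0\preceq A\preceq I$ and $\operatorname{Tr}A\le d$,
$$\sum_{i=1}^n\langle Aw_{P_i},w_{P_i}\rangle\le40d^2.$$

(b) $\displaystyle\mathbb E_{\rm leaf}\sum_{j=1}^d\tfrac12\big(1-\langle g_{e_j},g_{e_j'}\rangle\big)\ge d/4$.

*Proof.* The left side of (b) lies in $[0,d]$ and has mean $d/2$ over the labels. So (b) holds with probability at least $1/3$.

For an $n\times n$ matrix $B$, put $\Phi(B)=\sup_A\|BA^{1/2}\|_F$, with $A$ as in (a). The function $\Phi$ is convex and 1-Lipschitz for the Frobenius norm, and $\Phi(B)\le\sqrt d\,\|B\|_{\rm op}$. Let $\Gamma$ be an $n\times n$ standard Gaussian matrix. Gaussian concentration and the bound $\mathbb E\|\Gamma\|_{\rm op}\le2\sqrt n$ give
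$$\mathbb Ee^{\theta\Phi(\Gamma)}\le\exp\big(2\theta\sqrt{dn}+\theta^2/2\big),\qquad\theta>0.$$

Fix disjoint segments $P_i$, and let $B$ have rows $w_{P_i}$. Its nonzero entries are independent signs divided by $\sqrt s$. Thus $\sqrt{2s/\pi}\,B$ has the law of the conditional expectation of $\Gamma$ given the signs of the entries in those positions. By Jensen's and Markov's inequalities,
$$\mathbb P\big\{\sqrt{2s/\pi}\,\Phi(B)>5\sqrt{dn}\big\}\le e^{-9dn/2}.$$
There are at most $4^{dn}$ families of segments. So with probability at least $1-e^{-3}$, all of them satisfy $\Phi(B)^2\le25\pi d^2/2\le40d^2$. Finally, $1/3-e^{-3}>1/4$. ∎

Fix labels satisfying (a) and (b). We need two elementary facts.

**Lemma 8.** If a family of nonempty segments has no $t$ pairwise disjoint members, then some set of fewer than $t$ edges meets all its members.

*Proof.* Choose a member $P$ whose top edge $e$ has the largest level. Every member that meets $P$ contains $e$. Select $e$, discard all members containing it, and repeat. The chosen segments are pairwise disjoint, so there are fewer than $t$ of them. ∎

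**Lemma 9.** Let $Z_1,\dots,Z_m$ be centered Gaussian variables with variances at most $\delta^2$ and arbitrary dependence. For every integer $t\ge1$,
$$\mathbb E\max_{|I|\le t}\frac1t\sum_{i\in I}Z_i^2\le4\delta^2\log\Big(1+\frac m{2t}\Big).$$

*Proof.* Assume $\delta>0$. Pad the sum with zeros so that it has $t$ terms. Convexity gives
$$\exp\Big(\frac1{4\delta^2t}\sum_{i\in I}Z_i^2\Big)\le1+\frac1t\sum_{i=1}^m\big(e^{Z_i^2/(4\delta^2)}-1\big).$$
Each summand on the right has mean at most $\sqrt2-1<1/2$. Maximize over $I$, take expectations, and apply Jensen's inequality. ∎

**Lemma 10.** For every centered Gaussian vector $G$ in $\mathbb R^n$, there is a deterministic set $S$ of fewer than $n$ edges such that
$$\mathbb E\max_{P\cap S=\varnothing}\langle G,w_P\rangle^2\lesssim\frac{d^2}n\,\mathbb E|G|^2.$$

*Proof.* Normalize the covariance $\Sigma$ of $G$ to have trace 1. Let $A=\min(I,d\Sigma)$, defined by functional calculus. Then $0\preceq A\preceq I$ and $\operatorname{Tr}A\le d$. By property (a) and Lemma 8, there is a set $S$ with $|S|<n$ such that
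$$\langle Aw_P,w_P\rangle\le40d^2/n\quad\text{whenever }P\cap S=\varnothing.$$
Write $G=G'+G''$, where $G'$ is the projection of $G$ onto the eigenspaces of $\Sigma$ with eigenvalue at least $1/d$. For $P$ avoiding $S$,
$$\langle G',w_P\rangle^2\le|G|^2\langle Aw_P,w_P\rangle\le\frac{40d^2}n|G|^2,$$
$$\operatorname{Var}\langle G'',w_P\rangle\le\frac1d\langle Aw_P,w_P\rangle\le\frac{40d}n.$$
The first bound handles $G'$. For $G''$, apply Lemma 9 with $t=1$ and $m\le4^d$. ∎

### 3.2. The norm and the martingale

For a real function $F$ on the vertices and an integer $t\ge1$, define
$$N_t(F)=\max\Big(\frac1t\sum_{i=1}^t\big(F(v_i)-F(u_i)\big)^2\Big)^{1/2}.$$
The maximum is over $t$ pairwise disjoint, possibly empty, segments $[u_i,v_i]$. This is a seminorm, and $N_t(F)\le2\max|F|$.

For $y\in\mathbb R^n$, put $F_y(v)=\langle y,w_v\rangle$. Let $J\ge0$ be the least integer with $L^{J+1}\ge n$, so that $2^J\le n^{1/\log_2L}$. Let $E$ be $\mathbb R^n$ with the norm
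$$\|y\|^2=|y|^2+\sum_{j=0}^J4^{j-J}N_{L^j}(F_y)^2. \tag{10}$$
The term $j=0$ shows that
$$\|y\|\ge2^{-J}|\langle y,w_v\rangle|\quad\text{for every vertex }v. \tag{11}$$
A segment has at most one edge at each level. So if $y$ is supported in one block, then $|\langle y,w_P\rangle|\le|y|$ for all $P$. Therefore
$$\|y\|\le2|y|\quad\text{if $y$ is supported in one block}. \tag{12}$$

Along the path to a random leaf, set $\xi_j=(g_{e_j}-g_{e_j'})/2$. These are martingale differences, and $\|\xi_j\|\le2$ by (12). Testing against $w_{\rm leaf}$ in (11) and using property (b) gives
$$\mathbb E\Big\|\sum_j\xi_j\Big\|\ge2^{-J}\,\mathbb E\sum_j\langle\xi_j,g_{e_j}\rangle\ge2^{-J}\,\frac d4.$$
This proves the martingale assertion of Proposition 6.

### 3.3. The type 2 constant

Fix finitely many vectors $y_i$. Put $G=\sum\gamma_iy_i$, $F=F_G$, and
$$\delta_k^2=\sum_iN_{L^k}(F_{y_i})^2,\qquad0\le k\le J.$$

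**Cutting the tree.** Over any $L^k$ disjoint segments, the average variance of $\langle G,w_P\rangle$ is at most $\delta_k^2$. By Lemma 8, there is a set $S_k$ of fewer than $L^k$ edges such that
$$\operatorname{Var}\langle G,w_P\rangle\le\delta_k^2\quad\text{whenever }P\cap S_k=\varnothing.$$
Let $S_{J+1}$ be the set given by Lemma 10. For $0\le k\le J+1$, put $D_k=S_0\cup\dots\cup S_k$. Then $D_0=\varnothing$ and $|D_k|\le2L^k$.

Let $\pi_k(v)$ be the highest ancestor $u$ of $v$ for which $[u,v]$ avoids $D_k$. Since $\pi_0(v)$ is the root, we have
$$F=\sum_{k=0}^JH_k+R,$$
where
$$H_k(v)=F(\pi_{k+1}v)-F(\pi_kv),\qquad R(v)=F(v)-F(\pi_{J+1}v).$$
The segment $[\pi_{J+1}v,v]$ avoids $S_{J+1}$. So Lemma 10 gives, for every $t$,
$$\mathbb EN_t(R)^2\lesssim\frac{d^2}n\,\mathbb E|G|^2. \tag{13}$$

**One scale.** The segment $[\pi_kv,\pi_{k+1}v]$ avoids $S_k$, so $H_k(v)$ is a centered Gaussian of variance at most $\delta_k^2$. Also $\pi_k=\pi_k\circ\pi_{k+1}$. Hence $H_k$ takes equal values at the two ends of every edge outside $D_{k+1}$.

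Consider $t$ disjoint segments. On a segment that avoids $D_{k+1}$, the increment of $H_k$ is zero. On any other segment, the increment is the value at the lower end of its last $D_{k+1}$-edge, minus the value at the upper end of its first $D_{k+1}$-edge. Different segments have different first edges and different last edges. Writing $e^-,e^+$ for the two ends of $e$, we obtain
$$N_t(H_k)^2\le2\sum_{\pm}\ \max_{I\subset D_{k+1},\,|I|\le t}\ \frac1t\sum_{e\in I}H_k(e^\pm)^2.$$
Lemma 9 now gives
$$\mathbb EN_{L^j}(H_k)^2\le16\,\delta_k^2\log(1+L^{k-j+1}). \tag{14}$$

**Summing the scales.** Define
$$p_j=2^{j-J}\big(\mathbb EN_{L^j}(F)^2\big)^{1/2},\qquad q_k=2^{k-J}\delta_k,\qquad\psi(i)=2^{-i}\sqrt{\log(1+L^{i+1})}.$$
By (13), (14) and the triangle inequality,
$$p_j\le4\sum_{k=0}^J\psi(k-j)\,q_k+C\,2^{j-J}\frac d{\sqrt n}\big(\mathbb E|G|^2\big)^{1/2}.$$
For $i\ge-1$ we have $\psi(i)\le2^{-i}\sqrt{(i+2)\log L}$. For $i\le-2$, the assumption $L\ge16$ gives $\psi(i)\le2^{-i}L^{(i+1)/2}\le4\cdot2^i$. Hence $\sum_{i\in\mathbb Z}\psi(i)\lesssim\sqrt{\log L}$, and Young's convolution inequality yields
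$$\sum_jp_j^2\lesssim\log L\sum_kq_k^2+\frac{d^2}n\,\mathbb E|G|^2.$$
By (10),
$$\mathbb E\|G\|^2=\mathbb E|G|^2+\sum_jp_j^2,\qquad\sum_i\|y_i\|^2=\mathbb E|G|^2+\sum_kq_k^2.$$
Thus $T(E)^2\lesssim\log L+d^2/n$. This completes the proof of Proposition 6. ∎

### 3.4. Proof of the lower bound in Theorem 1

Let $C_0$ be a sufficiently large absolute constant. For $T<C_0$, the claim follows from $\kappa^*(n,T)\ge1$ by adjusting $c$ and $C$. For $C_0\le T\le\sqrt n$, choose
$$L=\big\lfloor e^{T^2/(4C_1^2)}\big\rfloor,\qquad d=\Big\lfloor\frac{T\sqrt n}{3C_1}\Big\rfloor,\qquad s=\lfloor n/d\rfloor.$$
Then $L\ge16$, $1\le d\le n$, and $n/2\le ds\le n$. Proposition 6 gives a space of dimension $ds$ with type 2 constant at most $T$. Its $\ell_2$-direct sum with a Euclidean space of dimension $n-ds$ obeys the same bound. Applying (1) with $B=\kappa$ to the martingale of Proposition 6 gives
$$\kappa^*(n,T)\ge\frac d{64}\,n^{-2/\log_2L}\gtrsim T\,n^{1/2-C/T^2}.\qquad∎$$

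## 4. Proof of Theorem 3

Let $K$ be a large integer, and put
$$\eta=\frac1{8K},\qquad r=\lceil8\log_2K\rceil,\qquad d=Kr,\qquad s=\lceil512K^2\log(16K^2)\rceil.$$
Then $n=ds\asymp K^3\log^2K$, so $K\asymp(n/\log^2n)^{1/3}$. We require one more property of the labels.

(c) Let $1\le k\le K$, let $u$ be a vertex of depth $(k-1)r$, and let $\theta$ be a vector in block $kr$ with $|\theta|\le2$. Among the $2^r$ edges of level $kr$ below $u$, the fraction with $|\langle g_e,\theta\rangle|>\eta$ is at most $1/(4K^2)$.

For fixed $\theta$ and $e$, Hoeffding's inequality gives
$$\mathbb P\{|\langle g_e,\theta\rangle|>\eta\}\le2e^{-s\eta^2/8}\le\frac1{8K^2}.$$
The sets $\{g:|\langle g,\theta\rangle|>\eta\}$ are unions of two half-spaces. They therefore cut out at most $(m+1)^{2s+2}$ subsets of any $m$ points. By the Vapnik–Chervonenkis inequality [DGL, Theorem 12.5], the probability that some empirical frequency over $m$ samples deviates from its mean by more than $\delta$ is at most
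$$8(m+1)^{2s+2}e^{-m\delta^2/32}.$$
Take $m=2^r$ and $\delta=1/(8K^2)$, and sum over the at most $2^d$ vertices $u$. Property (c) fails with probability at most $\exp(O(K^2\log^2K)-K^4/2048)$. So for large $K$, some labeling satisfies (a), (b) and (c).

Use this labeling in (10) with $L=n$. Then $J=0$, and $T(E)\lesssim\sqrt{\log n}$.

**Part 1.** If $x_1,\dots,x_m$ are $\delta$-shattered, then
$$\delta m\le\mathbb E\Big\|\sum\varepsilon_ix_i\Big\|\lesssim T(E)\sqrt m.$$
Hence $m\lesssim\delta^{-2}\log n$.

**Part 2.** We use a maximum of shifted linear functions, following Nemirovski and Yudin [NY]. Choose a uniform leaf $v$, and let $a_k$ be the label at level $kr$ on the path to $v$. Put
$$\ell_k(w)=-\langle a_k,w\rangle-3k\eta,\qquad f_i=\max_{k\le i}\ell_k,\qquad f=f_K.$$
The oracle returns the value and the gradient of the active piece with the smallest index.

By (12), $f$ is 2-Lipschitz for the dual norm. By (11), $w_v\in W$, so $\min_Wf\le-1$. Moreover, each block component $\theta$ of a point $w\in W$ satisfies
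$$|\theta|^2=\langle\theta,w\rangle\le\|\theta\|\le2|\theta|.$$
So property (c) applies to every query.

Consider a deterministic algorithm with queries $p_1,\dots,p_{K-1}\in W$ and output $p_K\in W$. Run it while answering query $i$ with the oracle for $f_i$. In this run, $p_i$ depends only on the path down to depth $(i-1)r$. For $k\ge i$, conditioning on the path down to depth $(k-1)r$ and using (c) gives
$$\mathbb P\{|\langle a_k,p_i\rangle|>\eta\}\le\frac1{4K^2}.$$
With probability at least $3/4$, therefore, $|\langle a_k,p_i\rangle|\le\eta$ for all $i\le k\le K$.

On this event, $\ell_k(p_i)<\ell_i(p_i)$ whenever $k>i$. So the run coincides with the run against the oracle for $f$. Also
$$f(p_K)\ge-\eta-3K\eta\ge-\tfrac12\ge\min_Wf+\tfrac12.$$
Thus the error for the 1-Lipschitz function $f/2$ is at least $1/4$.

For a randomized algorithm, apply this argument to each value of its random seed. Averaging over the leaves then gives one leaf on which the algorithm fails with probability at least $3/4$. ∎
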